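\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\fg}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\epsilon}
\newcommand{\lau}{(\!(z)\!)}
\newcommand{\pow}{[\![z]\!]}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

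\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Trigonometric solutions and the nodal cubic]{Trigonometric solutions of the Yang-Baxter equations and the nodal cubic: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Polishchuk proved that the nondegenerate trigonometric solutions of the associative and classical Yang-Baxter equations come from self-dual sheaves of algebras on the nodal cubic. We give short proofs of both of his theorems. In the associative case, the principal grading of the loop algebra reduces the computation of the $r$-matrix to two geometric series. In the Lie case, the theorem follows from the residue theorem and the integrality of the trace of an operator preserving a lattice.
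\end{abstract}

\maketitle

\section*{Introduction}

Let $\fg$ be a simple complex Lie algebra. A meromorphic germ $r(z)$ with values in $\fg\ot\fg$ solves the {\it classical Yang-Baxter equation (CYBE)} if
\begin{equation}\label{CYBE}
[r^{12}(z),r^{13}(z+z')]+[r^{12}(z),r^{23}(z')]+[r^{13}(z+z'),r^{23}(z')]=0,
\end{equation}
and it is {\it unitary} if $r^{21}(-z)=-r(z)$. The counterpart of this equation for the matrix algebra is the {\it associative Yang-Baxter equation (AYBE)} of \cite{P02},
$$r^{12}(-u',v)r^{13}(u+u',v+v')-r^{23}(u+u',v')r^{12}(u,v)+r^{13}(u,v+v')r^{23}(u',v')=0.$$
For both equations the nondegenerate trigonometric solutions are known. They are given by explicit formulas depending on combinatorial {\it Belavin-Drinfeld (BD) data}; see \cite{BD} for the CYBE and \cite{Sch}, \cite{P09} for the AYBE.

Solutions can also be produced from sheaves on curves: from acyclic sheaves of Lie algebras for the CYBE (\cite{Ch}, \cite{BG}), and from simple vector bundles or spherical orders for the AYBE (\cite{P02}, \cite{P-ord}). The two main theorems of Polishchuk's paper \cite{P}, Theorems 1.7.1 and 2.4.1, realize all the trigonometric solutions in this way on the nodal cubic $C$. We reprove both of them in full. In the associative case we use the same order and obtain the same formula (Theorem \ref{ass-thm}). In the Lie case we obtain the same sheaf, with its grading and the bounds at the node (Theorem \ref{Lie-thm}).

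The proof of the associative theorem in \cite{P} is a ten-step solution of the gluing equations at the node, written in different frames on the two branches. We instead expand a section in Laurent series on each branch and sort the terms by their principal degree. The gluing conditions then become two equations, each solved by a geometric series. These devices are familiar in the Lie setting: the grading and the series occur in \cite{BD}, and the pair of expansions at the node in \cite{AB}.

In the Lie case the difficulty is to show that the Lagrangian subalgebra $\fg(r)\subset\fg\lau$ attached to $r$ is a module over the ring of functions on the affine nodal cubic. Three proofs of the geometrization are known to us. In \cite{P} the module property is checked on a spanning set written in terms of roots and BD data. Abedin and Burban \cite{AB} work with twists of the standard Lie bialgebra structure on a loop algebra, and use a result of Kac and Wang \cite{KW} on subalgebras of Kac-Moody algebras. Abedin \cite{Ab} treats the more general case of an arbitrary formal $r$-matrix. Using results of Ostapenko, he builds a curve from the ring of multipliers of $\fg(r)$, and then determines which curves can occur.

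The last approach is the closest to ours. The idea of producing multipliers from the integrality of the Killing form and the equality $\fg(r)^\perp=\fg(r)$ belongs to that line of work; see \cite{Ab} and \cite{AMSZ}. There it is applied after the structure theory of multipliers has provided a curve. Our observation is that for a trigonometric solution integrality is available at the outset. Indeed, $\fg(r)$ is spanned by derivatives of $r$, so its elements have poles of bounded order at $0$ and $\infty$. It therefore generates a lattice, which it preserves under the adjoint action. This leads in a few lines to both the module property and self-duality (Proposition \ref{key-prop}), without root systems, Kac-Moody theory or any prior information on multipliers.

Section 1 treats the AYBE. Sec.\ \ref{massey-sec} and \ref{BD-sec} describe the two tensors to be compared, Sec.\ \ref{order-sec} describes the order, and Sec.\ \ref{comp-sec} proves the theorem. Section 2 treats the CYBE and is independent of Section 1. After the preliminaries of Sec.\ \ref{Manin-sec} and \ref{trig-sec}, we prove the key proposition in Sec.\ \ref{dual-sec} and construct the sheaf in Sec.\ \ref{sheaf-sec}. No result of \cite{P} is assumed. The classification theorems serve only to say that the explicit formulas below are solutions and exhaust the trigonometric ones.

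\medskip

\noindent
{\it Conventions}. In Section 1 we work over any algebraically closed field $k$ of characteristic zero, and in Section 2 over $\CC$. The curve $C$ is obtained from $\PP^1$, with coordinate $t$, by gluing $0$ to $\infty$. We write $\pi:\PP^1\to C$ for the projection, $q$ for the node, $\cI$ for its ideal, and $U=C-q$. Thus $\cO_C\subset\pi_*\cO_{\PP^1}$ is defined by $\varphi(0)=\varphi(\infty)$. The form $dt/t$ trivializes the dualizing sheaf $\omega_C$. A pairing $\cF\ot\cF\to\omega_C$ is {\it perfect} if it identifies $\cF$ with $\underline{\Hom}(\cF,\omega_C)$.

\section{Orders on the nodal cubic and the AYBE}

\subsection{The solution attached to a spherical order}\label{massey-sec}

An {\it order} on $C$ is a torsion free coherent sheaf of algebras whose generic stalk is a matrix algebra.

\begin{defi}[\cite{P-ord}]
An order $\cA$ is {\it symmetric spherical} if $h^0(\cA)=1$ and there is a morphism $\cA\to\omega_C$ whose composition with the product is a symmetric perfect pairing.
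\end{defi}

For the orders considered here $\cA|_U=\Mat_n(\cO_U)$, and the morphism is $a\mapsto\tr(a)\,dt/t$. The line bundles of degree $0$ on $C$ are the sheaves
$$L_\la=\{\varphi\in\pi_*\cO_{\PP^1} \mid \varphi(\infty)=\la\varphi(0)\},\qquad \la\in k^*.$$
Let $V=k^n$ be the space of columns and $V^*$ the space of rows. We have two families of left $\cA$-modules,
\begin{equation}\label{families}
\cA_\la=\cA\ot L_\la\quad(\la\in k^*),\qquad V_x=V\ot\cO_x\quad(x\in U),
\end{equation}
where $\cO_x$ is the skyscraper sheaf at $x$.

The associated solution of the AYBE is defined as follows (see \cite{P02}, \cite[Sec.\ 1.1, 1.2]{P}). For $x\ne y$ and $H^*(\cA_\la)=0$ there is a single-valued Massey product
$$m_3:\Hom(\cA_{\la\mu},V_y)\ot\Ext^1(V_x,\cA_{\la\mu})\ot\Hom(\cA_\mu,V_x)\to\Hom(\cA_\mu,V_y).$$
To find $m_3(w,\xi,v)$, one represents $\xi$ by an extension $\cE$ of $V_x$ by $\cA_{\la\mu}$, lifts $v$ to a map $\cA_\mu\to\cE$, extends $w$ to a map $\cE\to V_y$, and composes. (Other conventions differ by an overall sign, which is immaterial.) Each $\Hom$-space here equals $V$, a vector $v$ giving the map $c\mapsto c(x)v$ or $c\mapsto c(y)v$. The $\Ext^1$-space is identified with $V^*$ by the Serre pairing
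$$\Ext^1(V_x,\cA_{\la\mu})\ot\Hom(\cA_{\la\mu},V_x)\to H^1(\cA)\to H^1(\omega_C)=k.$$
The solution is the tensor $r(\la;x,y)=\sum r'\ot r''\in\Mat_n(k)^{\ot2}$ determined by
$$m_3(w,\xi,v)=\sum(\xi r''v)\,r'w.$$

We need the usual description of $r$ by residues, which goes back to \cite{P02} for vector bundles and is given for orders in \cite[Sec.\ 1.2]{P}. Set $\res_x(a)=\Res_{t=x}(a\,dt/t)$. Since $H^*(\cA_\la)=0$, the map $\res_x:H^0(\cA_\la(x))\to\Mat_n(k)$ is bijective.

\begin{lem}\label{massey-lem}
If $a\in H^0(\cA_\la(x))$ and $b=\res_x(a)$, then $a(y)=\sum\tr(r''b)\,r'$.
\end{lem}

\begin{proof}
By linearity we may take $b=v\xi$ with $v\in V$, $\xi\in V^*$. Consider the extension
$$\cE=\{(c,v')\in\cA_{\la\mu}(x)\oplus V_x \mid \res_x(c)=v'\xi\}$$
of $V_x$ by $\cA_{\la\mu}$. Composing its class with a vector $v'\in\Hom(\cA_{\la\mu},V_x)$ gives the coboundary in $H^1(\cA)$ of the polar part at $x$ with residue $v'\xi$. Its image in $H^1(\omega_C)$ is $\tr(v'\xi)=\xi v'$, so the class of $\cE$ is $\xi$. The map $c\mapsto(ca,c(x)v)$ lifts $v$, and the map $(c,v')\mapsto c(y)w$ extends $w$. Hence $m_3(w,\xi,v)=a(y)w$. Finally, $\xi r''v=\tr(r''b)$.
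\end{proof}

\subsection{Associative BD data and their $r$-matrices}\label{BD-sec}

Consider the oriented cycle with edges $(1,2),\ldots,(n-1,n),(n,1)$. {\it Associative BD data} consist of an $n$-cycle $\si\in S_n$ and two proper sets of edges $\Gamma_1,\Gamma_2$ such that $\si(\Gamma_1)=\Gamma_2$, where $\si(i,j)=(\si(i),\si(j))$. As in \cite{P}, we rotate the labels so that $(n,1)\notin\Gamma_1$.

For $\nu=1,2$, the graph with vertices $1,\ldots,n$ and edges $\Gamma_\nu$ is a disjoint union of oriented paths, possibly single vertices. We call them {\it $\Gamma_\nu$-blocks}. Let $\Pi_\nu$ be the set of pairs $(i,j)$ such that $i$ strictly precedes $j$ in a $\Gamma_\nu$-block. Since $\si$ is an isomorphism between the two graphs, it matches their blocks, and $\si(\Pi_1)=\Pi_2$.

For $\alpha=(i,j)$ with $i\ne j$, define matrix-valued functions of $t$ by
$$(E_\alpha,F_\alpha)=\begin{cases}(e_{ij},\ e_{ji}),& i<j,\\ (te_{ij},\ t^{-1}e_{ji}),& i>j.\end{cases}$$
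They are constant for $\alpha\in\Pi_1$. Let $T$ be the set of pairs $(\alpha,l)$ such that $l\ge1$ and $\alpha,\si\alpha,\ldots,\si^{l-1}\alpha\in\Pi_1$. No element of $\Pi_1$ has first entry $n$, and $\si$ is an $n$-cycle. Hence
\begin{equation}\label{T-finite}
l<n\quad\text{for all }(\alpha,l)\in T.
\end{equation}

The trigonometric solution attached to the inverse data $(\si^{-1},\Gamma_2,\Gamma_1)$ is
\begin{equation}\label{ass-r}
\begin{split}
r_{\si^{-1},\Gamma_2,\Gamma_1}(\la;x,y)={}&\frac{y}{y-x}\sum_{i,j}e_{ij}\ot e_{ji}-\sum_{i<j}e_{ij}\ot e_{ji}\\
&-\frac1{1-\la^n}\sum_{i=1}^n\sum_{l=0}^{n-1}\la^l\,e_{\si^l(i)\si^l(i)}\ot e_{ii}\\
&+\sum_{(\alpha,l)\in T}\bigl[\la^{-l}F_\alpha\ot E_{\si^l\alpha}(x)-\la^lE_{\si^l\alpha}(y)\ot F_\alpha\bigr].
\end{split}
\end{equation}
This is the formula of \cite[Sec.\ 1.5]{P}, where the last sum is indexed by $\si^l\alpha$ and is split according to the two cases in the definition of $E_{\si^l\alpha}$. Over $\CC$, these tensors give all nondegenerate trigonometric solutions of the AYBE, up to equivalence and an exponential change of variables \cite[Thm.\ 0.1, Lem.\ 6.1]{P09}.

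\subsection{The order and its Laurent expansions at the node}\label{order-sec}

Here is the order constructed in \cite[Sec.\ 1.6]{P}. Choose $m$ such that the edge ending at $m$ is not in $\Gamma_2$. Then the $\Gamma_1$-blocks and the $\Gamma_2$-blocks are intervals in the respective lists
\begin{equation}\label{lists}
1,\ldots,n\qquad\text{and}\qquad m,\ldots,n,1,\ldots,m-1.
\end{equation}
Let $P_1$ be the algebra of block upper-triangular matrices for the first list and the $\Gamma_1$-blocks. Let $P_2$ be the algebra of block lower-triangular matrices for the second list and the $\Gamma_2$-blocks. Set
$$I=\{(b,c)\in P_1\times P_2 \mid c_{\si(i)\si(j)}=b_{ij}\ \text{ whenever $i,j$ lie in one $\Gamma_1$-block}\}.$$
This is a subalgebra on which $\tr(b)=\tr(c)$. If $d$ is the sum of the squares of the block sizes, then $\dim I=d+2\cdot\frac{n^2-d}{2}=n^2$.

Put $\eps_i=0$ for $i<m$ and $\eps_i=1$ for $i\ge m$, and let $\cV=\bigoplus_i\cO_{\PP^1}(\eps_i\cdot\infty)$. Rational sections of $\underline{\End}(\cV)$ are matrices $a\in\Mat_n(k(t))$. We compute the values $a(0)$ and $a(\infty)$ of such a section in the frames
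\begin{equation}\label{frames}
(e_{ij})\ \text{ at }0,\qquad (t^{\eps_i-\eps_j}e_{ij})\ \text{ at }\infty.
\end{equation}
The order is $\cA=\cA_1$, and its twists are
$$\cA_\la=\{a\in\pi_*\underline{\End}(\cV) \mid (\la a(0),a(\infty))\in I\}.$$

Call the matrices $t^le_{ij}$, $l\in\ZZ$, {\it monomials}, and give them the principal degree
$$\deg(t^le_{ij})=nl+j-i.$$
The monomials of degree $0$ are the $e_{ii}$. Those of degree strictly between $0$ and $n$ are the $E_\alpha$, and those of degree strictly between $-n$ and $0$ are the $F_\alpha$. For a formal, possibly infinite, linear combination $c$ of monomials, we write $c_{\ge0}$, $c_{>0}$, $c_{<0}$ for its truncations by degree, and $\pr(c)$ for its part of degree $0$.

Fix $\la$, and define two operators on such combinations by
$$\theta_+(e_{ii})=\la e_{\si(i)\si(i)},\qquad \theta_+(E_\alpha)=\la E_{\si\alpha},\qquad \theta_-(F_{\si\alpha})=\la^{-1}F_\alpha\qquad(\alpha\in\Pi_1).$$
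Each operator kills all monomials not listed for it. For $(\alpha,l)\in T$ we have
\begin{equation}\label{powers}
\theta_+^l(E_\alpha)=\la^lE_{\si^l\alpha},\qquad\theta_-^l(F_{\si^l\alpha})=\la^{-l}F_\alpha,
\end{equation}
and all other values of positive powers of $\theta_\pm$ on monomials of nonzero degree vanish. So by \eqref{T-finite},
\begin{equation}\label{nilp}
\theta_+^n=\la^n\pr,\qquad\theta_-^n=0.
\end{equation}

\begin{lem}\label{glue-lem}
Let $a^0$ and $a^\infty$ be the Laurent expansions of $a\in\Mat_n(k(t))$ at $0$ and $\infty$. Then $a$ belongs to the stalk of $\cA_\la$ at the node if and only if
\begin{equation}\label{glue}
a^\infty_{\ge0}=\theta_+(a^0_{\ge0}),\qquad a^0_{<0}=\theta_-(a^\infty_{<0}).
\end{equation}
\end{lem}

\begin{proof}
In either frame \eqref{frames}, the degree of the $(i,j)$-th element is the position of $j$ minus the position of $i$ in the corresponding list \eqref{lists}. It lies strictly between $-n$ and $n$, whereas multiplication by $t$ raises the degree by $n$. Consequently:
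\begin{itemize}
\item $a$ is regular at $0$ with $a(0)\in P_1$ exactly when $a^0_{<0}$ is a combination of the $F_\alpha$ with $\alpha\in\Pi_1$;
\item $a$ is regular at $\infty$ with $a(\infty)\in P_2$ exactly when $a^\infty_{>0}$ is a combination of the $E_\alpha$ with $\alpha\in\Pi_2$.
\end{itemize}
In that case the block-diagonal entries of $a(0)$ are the coefficients of $e_{ii},E_\alpha,F_\alpha$ ($\alpha\in\Pi_1$) in $a^0$. Those of $a(\infty)$ are the coefficients of $e_{ii},E_\alpha,F_\alpha$ ($\alpha\in\Pi_2$) in $a^\infty$. Equations \eqref{glue} express the two conditions above, together with the requirement that $\la\si$ carry the first set of coefficients to the second.
\end{proof}

\subsection{Computation of the $r$-matrix}\label{comp-sec}

\begin{thm}\label{ass-thm}
The order $\cA$ is symmetric spherical with center $\cO_C$, and $H^*(\cA_\la)=0$ for $\la^n\ne1$. The solution of the AYBE given by the families \eqref{families} is the trigonometric solution \eqref{ass-r} attached to $(\si^{-1},\Gamma_2,\Gamma_1)$.
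\end{thm}

\begin{proof}
{\bf Step 1. Regular sections}. The bundle $\underline{\End}(\cV)$ has Euler characteristic $n^2$, and $I$ has codimension $n^2$, so $\chi(\cA_\la)=0$. A global section $a$ of $\cA_\la$ is a Laurent polynomial, so that $a^0=a^\infty=a$. Iterating \eqref{glue} and using \eqref{nilp}, we get $a=\la^n\pr(a)$. If $\la^n\ne1$ this forces $a=0$, and so $H^*(\cA_\la)=0$. If $\la=1$, then $a$ is a constant diagonal matrix fixed by $\si$, that is, a scalar. Thus $h^0(\cA)=1$.

The two traces agree on $I$, so $\tr(ab)\,dt/t$ is a symmetric pairing on $\cA$ with values in $\omega_C$. The induced map $\cA\to\underline{\Hom}(\cA,\omega_C)$ is bijective on $U$, hence injective with cokernel of finite length. By Serre duality for torsion free sheaves, its target has Euler characteristic $-\chi(\cA)=0$. So the cokernel vanishes. A scalar function $\varphi$ satisfies $(\varphi(0),\varphi(\infty))\in I$ exactly when $\varphi(0)=\varphi(\infty)$, so the center is $\cO_C$.

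\medskip

\noindent
{\bf Step 2. Sections with a simple pole}. Let $\la^n\ne1$, and let $a\in H^0(\cA_\la(x))$ have residue $b$. Then $a-\frac{t}{t-x}b$ is a Laurent polynomial, so
$$\delta:=a^\infty-a^0=\sum_{l\in\ZZ}(t/x)^l\,b.$$
Substituting $a^\infty=a^0+\delta$ into \eqref{glue} gives
$$(1-\theta_+)a^0_{\ge0}=-\delta_{\ge0},\qquad(1-\theta_-)a^0_{<0}=\theta_-\delta_{<0}.$$
By \eqref{nilp}, both operators on the left are inverted by geometric series, and
$$a^0=-\delta_{>0}-\frac1{1-\la^n}\sum_{l=0}^{n-1}\theta_+^l\pr(\delta)+\sum_{l\ge1}\bigl(\theta_-^l\delta_{<0}-\theta_+^l\delta_{>0}\bigr).$$
Here $-\delta_{>0}$ is the expansion at $0$ of $\frac t{t-x}b-\sum_{i<j}b_{ij}e_{ij}$, and the other terms are Laurent polynomials. The coefficients of $e_{ii}$, $E_\alpha$, $F_\alpha$ in $\delta$ are $b_{ii}$, $\tr(F_\alpha(x)b)$, $\tr(E_\alpha(x)b)$, respectively. Applying \eqref{powers} and setting $t=y$, we obtain
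\begin{align*}
a(y)={}&\frac y{y-x}\,b-\sum_{i<j}b_{ij}e_{ij}-\frac1{1-\la^n}\sum_{i=1}^n\sum_{l=0}^{n-1}\la^lb_{ii}\,e_{\si^l(i)\si^l(i)}\\
&+\sum_{(\alpha,l)\in T}\bigl[\la^{-l}\tr(E_{\si^l\alpha}(x)b)\,F_\alpha-\la^l\tr(F_\alpha b)\,E_{\si^l\alpha}(y)\bigr].
\end{align*}
By Lemma \ref{massey-lem}, this is \eqref{ass-r}, term by term.
\end{proof}

\section{Sheaves of Lie algebras on the nodal cubic and the CYBE}

\subsection{The Manin triple of a solution}\label{Manin-sec}

Let $\fg$ be a simple Lie algebra over $\CC$, let $(\cdot,\cdot)$ be a nonzero multiple of its Killing form, and let $\Omega\in\fg\ot\fg$ be the corresponding Casimir element. We regard $a\ot b\in\fg\ot\fg$ as the operator $X\mapsto(b,X)a$, so that $\Omega$ is the identity. Extend the form $\CC\lau$-bilinearly to $\fg\lau$, and set
$$\langle a,b\rangle=\Res_{z=0}\,(a,b)\,dz.$$
Orthogonal complements will refer to this nondegenerate $\CC$-valued form.

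Let $r(z)=\Omega/z+O(1)$ be a unitary solution of \eqref{CYBE}. In operator form, unitarity says that $(r(z)X,Y)=-(X,r(-z)Y)$. The subspace $\fg(r)\subset\fg\lau$ is defined as the span of the Taylor coefficients in $u$ of the functions $r(z-u)X$. In other words,
$$W:=\fg(r)=\operatorname{span}\{r^{(l)}(z)X \mid l\ge0,\ X\in\fg\}.$$
The next lemma is well known (cf.\ \cite[ch.\ 6]{ES}). It says that $(\fg\lau,W,\fg\pow)$ is a Manin triple.

\begin{lem}\label{Manin-lem}
One has $\fg\lau=W\oplus\fg\pow$, \ $W^\perp=W$ and $[W,W]\subset W$.
\end{lem}

\begin{proof}
The first assertion holds because $r^{(l)}(z)X$ has polar part $(-1)^ll!\,Xz^{-l-1}$.

Choose $\eps$ such that $r$ is holomorphic for $0<|z|<2\eps$, and compute $\langle\cdot,\cdot\rangle$ as $\frac1{2\pi i}\oint_{|z|=\eps}(\cdot,\cdot)\,dz$. In this form it also applies to the functions $X_u(z)=r(z-u)X$ with $|u|<\eps$. For $u\ne v$, summing residues and using unitarity gives
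$$\langle X_u,Y_v\rangle=(X,r(u-v)Y)+(r(v-u)X,Y)=0.$$
Next, write \eqref{CYBE} with the arguments $z-u$, $z-v$, $u-v$, and pair its second and third tensor factors with $X$ and $Y$. The result has the form $[X_u,Y_v]=X'_u+Y'_v$, with $X',Y'\in\fg$ independent of $z$. Hence $\langle[X_u,Y_v],Z_w\rangle=0$ for distinct $u,v,w$.

Both integrals are holomorphic in $u,v,w$, so they vanish identically. Their Taylor coefficients give $W\subset W^\perp$ and $[W,W]\subset W^\perp$. Finally, $W^\perp=W\oplus(W^\perp\cap\fg\pow)$, and the second summand is zero since it is orthogonal to both $W$ and $\fg\pow$.
\end{proof}

\subsection{The shape of a trigonometric solution}\label{trig-sec}

Let $A$ be an automorphism of $\fg$ of order $h$, and let $\fg_j$, $j\in\ZZ/h$, be its eigenspace with eigenvalue $e^{2\pi ij/h}$. The form pairs $\fg_j$ perfectly with $\fg_{-j}$, and $\Omega=\sum_j\Omega_j$ with $\Omega_j\in\fg_j\ot\fg_{-j}$. Put
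$$t=e^z,\qquad s=e^{z/h}.$$
By \cite[Thm.\ 6.1]{BD}, every nondegenerate trigonometric solution is equivalent to a unitary solution
\begin{equation}\label{BD-r}
r(z)=r_0+\frac1{t-1}\sum_{j=0}^{h-1}s^j\Omega_j-\sum_{j=1}^{h-1}s^j(\psi\ot\id)\Omega_j+\sum_{j=1}^{h-1}s^{-j}(\id\ot\psi)\Omega_{-j}.
\end{equation}
Here $A$ is a Coxeter automorphism, $r_0\in\fg_0\ot\fg_0$ is the continuous parameter, and $\psi$ is an operator, built from a BD triple, that preserves each $\fg_j$.

We will not need to know more about $A$, $r_0$ or $\psi$. From now on $A$ is any automorphism of finite order $h$, and $r$ is any unitary solution of the form
\begin{equation}\label{shape}
r(z)=\frac1{t-1}\sum_{j=0}^{h-1}s^j\Omega_j+\sum_{l=-N}^Ns^lc_l,\qquad c_l\in\fg_l\ot\fg_{-l},\quad N\ge0.
\end{equation}
Formula \eqref{BD-r} is of this form with $N=h-1$.

Consider the $\ZZ/h$-graded Lie algebra
$$G=\bigoplus_{j=0}^{h-1}s^j\CC(t)\ot\fg_j\ \subset\ \fg\lau$$
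over $\CC(t)$. We have $G\ot_{\CC(t)}\CC\lau=\fg\lau$, and $(\cdot,\cdot)$ restricts to a nondegenerate $\CC(t)$-valued form on $G$.

Let $f:\PP^1\to C$ be the map from the $s$-line given by $t=s^h$. For $d\in\ZZ$, let $\cF_j(d)$ be the direct summand of $f_*\cO_{\PP^1}(d\cdot0+d\cdot\infty)$ formed by the functions lying in $s^j\CC(t)$. Define a coherent sheaf on $C$ by
$$\cG(d)=\bigoplus_{j\in\ZZ/h}\cF_j(d)\ot\fg_j.$$
Its local sections are elements of $G$ with poles of order at most $d$ at $s=0$ and $s=\infty$. Over $U$ all the $\cG(d)$ coincide with $\bigoplus_js^j\cO_U\ot\fg_j$. This is a sheaf of Lie algebras on which the form is perfect.

\subsection{Self-duality of $\fg(r)$}\label{dual-sec}

Let $p\in C$ be the point $t=1$. Then $z$ is a formal parameter at $p$, and $dz=dt/t$. Consider the rings
$$R=\cO(C-p)\ \subset\ B=\cO(\PP^1-\{1\})=\CC[1/(t-1)].$$
For $\varphi\in B$, the residue theorem applied to $\varphi\,dt/t$ gives $\Res_{z=0}\varphi\,dz=\varphi(\infty)-\varphi(0)$. Therefore
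\begin{equation}\label{R-res}
R=\{\varphi\in B \mid \Res_{z=0}\varphi\,dz=0\}.
\end{equation}

\begin{prop}\label{key-prop}
The space $W=\fg(r)$ is a graded subspace of $H^0(C-p,\cG(N))$ which spans $G$ over $\CC(t)$, and
\begin{equation}\label{self-dual}
W=\{a\in G \mid (a,W)\subset R\}.
\end{equation}
In particular, $W$ is an $R$-module.
\end{prop}

\begin{proof}
By \eqref{shape}, for $X\in\fg_j$ the function $r(z)X$ is a section of $\cF_j(N)\ot\fg_j$ over $C-p$. So are its derivatives, because $\frac d{dz}=\frac sh\frac d{ds}$ preserves $s^j\CC(t)$ and does not raise the order of a pole at $s=0$ or $s=\infty$. The operator $r(z)=\id/z+O(1)$ is invertible over $\CC\lau$, so the elements $r(z)X$ already span $G$. This proves the first assertion.

It follows that $BW$ lies in the finitely generated $B$-module $H^0(C-p,\cG(N))$. As $B$ is a principal ideal domain, $BW$ is free. Any basis of it is a basis of $G$ over $\CC(t)$, and hence of $\fg\lau$ over $\CC\lau$. For $a\in W$ the operator $\ad(a)$ preserves $W$, hence also $BW$. Its matrix in such a basis thus has entries in $B$. Consequently
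$$(a,b)=\mathrm{const}\cdot\tr\bigl(\ad(a)\ad(b)\bigr)\in B\qquad\text{for }a,b\in W.$$
Since $\langle a,b\rangle=0$, formula \eqref{R-res} shows that $(a,b)\in R$.

Conversely, if $a\in G$ and $(a,W)\subset R$, then \eqref{R-res} gives $a\in W^\perp=W$.
\end{proof}

\subsection{The spherical sheaf of Lie algebras}\label{sheaf-sec}

\begin{defi}[\cite{P}]
A coherent sheaf of Lie algebras $\cL$ on $C$ is {\it symmetric spherical} if $H^*(C,\cL)=0$ and $\cL$ carries a perfect symmetric invariant pairing $\kappa:\cL\ot\cL\to\omega_C$. Its {\it Manin triple} at $p$ is
$$\bigl(\hat\cL_p[z^{-1}],\ \cL(C-p),\ \hat\cL_p\bigr)$$
with the form $\Res_p\circ\kappa$, where $\hat\cL_p$ is the completed stalk.
\end{defi}

\begin{thm}\label{Lie-thm}
Let $r$ be a unitary solution of the CYBE of the form \eqref{shape}. Then $\fg(r)$ is stable under multiplication by $\cO(C-p)$, and $(\fg\lau,\fg(r),\fg\pow)$ is the Manin triple of a symmetric spherical sheaf of Lie algebras $\cL$ on $C$. This sheaf is a $\ZZ/h$-graded sheaf of Lie subalgebras of $f_*\cO_{\PP^1-\{0,\infty\}}\ot\fg$, and
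\begin{equation}\label{bounds}
\cG(-N-1)\subset\cL\subset\cG(N).
\end{equation}
In particular, for the Belavin-Drinfeld solution \eqref{BD-r} one has
$$\cI\ot\fg_0\subset\cL_0\subset\pi_*\cO_{\PP^1}\ot\fg_0,$$
$$\cF_j(-h-1)\ot\fg_j\subset\cL_j\subset\cF_j(h-1)\ot\fg_j\qquad(j\ne0).$$
\end{thm}

\begin{proof}
By Proposition \ref{key-prop}, $W$ is a finitely generated graded $R$-module. It defines a graded coherent subsheaf $\cL\subset\cG(N)$ over the affine curve $C-p$, and $\cL$ is closed under the bracket because $W$ is. Since $W$ spans $G$, equality \eqref{self-dual} says that the form identifies $W$ with $\Hom_R(W,R)$. Thus $\kappa=(\cdot,\cdot)\,dt/t$ is a perfect pairing on $\cL$.

Pairing a section of $\cG(-N-1)$ with a section of $\cG(N)$ gives a function vanishing at $0$ and $\infty$, and hence a section of $\cO_C$. Since $\cL$ is its own dual, it contains $\cG(-N-1)$ over $C-p$. In particular $\cL=\cG(N)$ over $U-p$, and we extend $\cL$ across $p$ by setting $\cL|_U=\cG(N)|_U$. The result is a graded sheaf of Lie algebras on $C$ satisfying \eqref{bounds}, with a perfect symmetric invariant pairing $\kappa$.

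As $s$ is a unit in $\CC\pow$, we have $\hat\cL_p=\fg\pow$. So the Manin triple of $\cL$ is $(\fg\lau,W,\fg\pow)$. The groups $H^0(\cL)$ and $H^1(\cL)$ are the kernel and cokernel of the polar part map
$$W=\cL(C-p)\to\fg\lau/\fg\pow,$$
which is bijective by Lemma \ref{Manin-lem}. Hence $\cL$ is symmetric spherical.

For the last assertion take $N=h-1$ in \eqref{bounds}, and note that $\cF_0(h-1)=\pi_*\cO_{\PP^1}$, $\cF_0(-h)=\cI$ and $\cF_j(-h-1)\subset\cF_j(-h)$.
\end{proof}

\begin{rem}
1. The construction of an $r$-matrix from $\cL$ by residue and evaluation (\cite{Ch}, \cite{BG}) returns $r$ itself. Indeed, for small $u$ the function $r(z-u)X$ is a section of $\cG(N)$ apart from a simple pole at $t=e^u$ with residue $X$. By \eqref{bounds}, its class in $\cG(N)_q/\cL_q$ depends on finitely many Laurent coefficients at $s=0,\infty$, so it is holomorphic in $u$. All Taylor coefficients of this class vanish, by the definition of $W$. Hence $r(z-u)X$ is the unique section of $\cL$ with that pole and residue.

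\noindent
2. The proof of Proposition \ref{key-prop} also applies to a unitary solution of the form $\Omega/z+(\text{polynomial in }z)$, with $G=\fg\ot\CC(z)$ and $B=\CC[z^{-1}]$. The right-hand side of \eqref{R-res} is then $\CC[z^{-2},z^{-3}]$. So $\fg(r)$ is a self-dual module over the ring of the affine cuspidal cubic, in agreement with \cite{BG}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ab} R.~Abedin, {\it Geometrization of solutions of the generalized classical Yang-Baxter equation and a new proof of the Belavin-Drinfeld trichotomy}, arXiv:2107.10722.

\bibitem{AB} R.~Abedin, I.~Burban, {\it Algebraic geometry of Lie bialgebras defined by solutions of the classical Yang-Baxter equation}, arXiv:2012.05678.

\bibitem{AMSZ} R.~Abedin, S.~Maximov, A.~Stolin, E.~Zelmanov, {\it Topological Lie bialgebra structures and their classification over $\fg[\![x]\!]$}, arXiv:2203.01105.

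\bibitem{BD} A.~A.~Belavin, V.~G.~Drinfeld, {\it Solutions of the classical Yang-Baxter equation for simple Lie algebras}, Funct. Anal. Appl. 16 (1982), 159--180.

\bibitem{BG} I.~Burban, L.~Galinat, {\it Torsion free sheaves on Weierstrass cubic curves and the classical Yang-Baxter equation}, arXiv:1612.04586.

\bibitem{Ch} I.~V.~Cherednik, {\it Definition of $\tau$-functions for generalized affine Lie algebras}, Funct. Anal. Appl. 17 (1983).

\bibitem{ES} P.~Etingof, O.~Schiffmann, {\it Lectures on quantum groups}, International Press, 1998.

\bibitem{KW} V.~G.~Kac, S.~P.~Wang, {\it On automorphisms of Kac-Moody algebras and groups}, Adv. Math. 92 (1992), 129--195.

\bibitem{P02} A.~Polishchuk, {\it Classical Yang-Baxter equation and the $A_\infty$-constraint}, Adv. Math. 168 (2002), 56--95.

\bibitem{P09} A.~Polishchuk, {\it Massey products on cycles of projective lines and trigonometric solutions of the Yang-Baxter equations}, arXiv:math/0612761.

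\bibitem{P-ord} A.~Polishchuk, {\it $A_\infty$-structures associated with pairs of $1$-spherical objects and noncommutative orders over curves}, Trans. Amer. Math. Soc. 373 (2020).

\bibitem{P} A.~Polishchuk, {\it Geometrization of trigonometric solutions of the associative and classical Yang-Baxter equations}, arXiv:2006.06101.

\bibitem{Sch} T.~Schedler, {\it Trigonometric solutions of the associative Yang-Baxter equation}, arXiv:math/0212258.

\end{thebibliography}

\end{document}
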